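\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb T}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Dc}{\mathcal D}
\newcommand{\jv}{\langle v\rangle}
\newcommand{\jw}{\langle w\rangle}

\title{A short proof of the quasineutral limit\\ for Penrose stable data}
\author{Claude}
\date{Autonomous unpublished manuscript}

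\begin{document}

\begin{abstract}
We give a short proof of a theorem of Han-Kwan and Rousset: for Penrose stable
Sobolev data, solutions of the Vlasov-Poisson system for ions exist and stay
bounded on a time interval independent of the Debye length. The main estimate
comes from one integration by parts in velocity, the Plancherel theorem and a
partition of unity. We use no pseudodifferential calculus, we differentiate the
characteristics only twice, and we ask for less regularity of the data.

The quasineutral limit and the well-posedness of the limit equation follow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper is about the behaviour as $\eps\to0$ of the system
\begin{equation}\label{VP}
\left\{
\begin{aligned}
&\pa_t f_\eps+v\cdot\na_x f_\eps+E_\eps\cdot\na_v f_\eps=0,\\
&E_\eps=-\na_xV_\eps,\qquad (I-\eps^2\Delta)V_\eps=\rho_\eps-1,
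 \qquad \rho_\eps=\int_{\R^d}f_\eps\,dv,\\
&f_\eps|_{t=0}=f^0_\eps,
\end{aligned}
\right.
\end{equation}
posed for $x\in\T^d=\R^d/(2\pi\Z)^d$ and $v\in\R^d$, $d\ge1$. It models ions
among electrons that obey a linearized Maxwell-Boltzmann law, and
$\eps\in(0,1]$ is the scaled Debye length. Setting $\eps=0$ gives the
Vlasov-Dirac-Benney equation
\begin{equation}\label{VDB}
\pa_tf+v\cdot\na_xf-\na_x\rho\cdot\na_vf=0,\qquad
\rho=\int_{\R^d}f\,dv,\qquad f|_{t=0}=f^0,
\end{equation}
in which the force is one derivative less regular than the density.

Quasineutral limits were justified early on for analytic data \cite{Gr} and for
nearly monokinetic data \cite{Br,HK11}; see \cite{Ia} for a recent survey. In
Sobolev spaces some stability assumption is needed. Near unstable profiles the
limit fails \cite{HKH} and \eqref{VDB} is ill-posed \cite{BN,HKN}, whereas
\eqref{VDB} is well-posed in dimension one for profiles with a single bump
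\cite{BB}. The general stable case was settled by Han-Kwan and Rousset
\cite{HKR}. Their method has since been adapted to other singular Vlasov
equations by Chaub \cite{Ch}, to thick sprays by Ertzbischoff and Han-Kwan
\cite{EHK}, and to the semiclassical limit of mixed states in \cite{HKR2}. The
last paper also describes a theorem of Carrapatoso, Han-Kwan and Rousset on
\eqref{VDB} itself, under a weaker stability condition. Our aim is to prove the
theorems of \cite{HKR} by a much shorter and self-contained argument.

\medskip

Let $\widehat g(\xi)=\int_{\R^d}e^{-i\xi\cdot v}g(v)\,dv$. The Penrose function
\cite{Pe} of a profile $\mathbf f(v)$ is\footnote{The conventions listed in the
arXiv version of \cite{HKR} put a factor $(2\pi)^{-d}$ in the Fourier transform.
The computations there, and the restatement in \cite{HKR2}, use the present
normalization, for which $\Pc$ is the dispersion function of \eqref{VP}.}
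\[
\Pc(\lambda,\eta,\mathbf f)=1-\int_0^{\infty}e^{-\lambda s}\,
\frac{i\eta}{1+|\eta|^2}\cdot\widehat{\na_v\mathbf f}(s\eta)\,ds,
\qquad \operatorname{Re}\lambda>0,\quad\eta\in\R^d\setminus\{0\}.
\]
Given $c_0>0$, we call a function $f(x,v)$ \emph{$c_0$-stable} if
\begin{equation}\label{Penrose}
|\Pc(\lambda,\eta,f(x,\cdot))|\ge c_0\qquad\text{for all }x\in\T^d,\
\operatorname{Re}\lambda>0,\ \eta\ne0.
\end{equation}
This forces $c_0\le1$, as one sees by letting $\lambda\to+\infty$.

We write $\jv=(1+|v|^2)^{1/2}$, and
$\pa^\alpha=\pa_x^{\alpha'}\pa_v^{\alpha''}$ for
$\alpha=(\alpha',\alpha'')\in\N^{2d}$. Throughout the paper we fix an integer
$n$ and a real number $\sigma$ with
\begin{equation}\label{indices}
n>4+\frac d2,\qquad \sigma>1+\frac d2 .
\end{equation}
The norms we use are
\[
\|f\|_{\Hc^k_a}^2=\sum_{|\alpha|\le k}\|\jv^a\pa^\alpha f\|_{L^2_{x,v}}^2,
\qquad
\Nc(T,f)=\sup_{[0,T]}\|f\|_{\Hc^{n-1}_\sigma}+\|\rho\|_{L^2([0,T],H^n)},
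\]
where $\rho=\int f\,dv$ and $H^k=H^k(\T^d)$. The main theorem is the following.

\begin{theorem}\label{main}
Let $M_0,c_0>0$ and $R=M_0+2$. There is $T>0$, depending only on
$d,n,\sigma,M_0,c_0$, with the following property. If $\eps\in(0,1]$,
$\|f^0_\eps\|_{\Hc^n_\sigma}\le M_0$ and $f^0_\eps$ is $c_0$-stable, then
\eqref{VP} has a unique solution $f_\eps\in\Cc([0,T],\Hc^n_\sigma)$. It
satisfies
\[
\Nc(T,f_\eps)\le R,
\]
and $f_\eps(t)$ is $c_0/2$-stable for every $t\in[0,T]$.
\end{theorem}

The two other results of \cite{HKR} come at little extra cost. Denote by
$\mathcal X_T$ the set of $f\in\Cc([0,T],\Hc^{n-1}_\sigma)$ whose density
belongs to $L^2([0,T],H^n)$.

\begin{theorem}\label{limit}
Let $(f^0_\eps)_{\eps\in(0,1]}$ satisfy the hypotheses of Theorem~\ref{main}
and converge to $f^0$ in $L^2_{x,v}$ as $\eps\to0$. Then, with the same $T$,
\[
\sup_{[0,T]}\Big(\|f_\eps-f\|_{\Hc^{n-2}_{\sigma-1}}
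+\|\rho_\eps-\rho\|_{H^{n-2}}\Big)\longrightarrow0,
\]
where $f\in\mathcal X_T$ solves \eqref{VDB} and is $c_0/2$-stable at each time.
\end{theorem}

\begin{theorem}\label{WP}
If $f^0\in\Hc^n_\sigma$ is $c_0$-stable, then for some $T>0$ equation
\eqref{VDB} has exactly one solution in $\mathcal X_T$, and this solution is
$c_0/2$-stable at each time.
\end{theorem}

\begin{remark}
In \cite{HKR} one has $n=2m>4+\frac d2+\lfloor\frac d2\rfloor$ and
$\sigma=2r>\max(d,2+\frac d2)$. These conditions imply \eqref{indices}. They
also give $n-2>d$, in which case the convergences of Theorem~\ref{limit} hold
in $L^2\cap L^\infty$. The statements above therefore contain Theorems 1, 2
and 3 of \cite{HKR}.
\end{remark}

\section{Strategy}

Drop the index $\eps$ and set $J=(I-\eps^2\Delta)^{-1}$, so that $E=-\na J\rho$.
The energy method controls $n-1$ derivatives of $f$ by $n$ derivatives of
$\rho$. The problem is thus to bound the vector $u$ of $n$-th derivatives of
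$\rho$ in $L^2_{t,x}$. As in \cite{HKR}, we show that $u-K_GJu$ is small, where
$G=\na_vf$ and
\begin{equation}\label{defK}
K_Gh(t,x)=\int_0^t\int_{\R^d}\na h(s,x-(t-s)v)\cdot G(t,x,v)\,dv\,ds,
\end{equation}
and we then bound $I-K_GJ$ from below. In \cite{HKR} this is done with
compositions of specially built second order operators, a Burgers equation that
straightens the transport field, high order Sobolev estimates for the resulting
flows, an averaging estimate for kernels $G(t,s,x,v)$, and a semiclassical
symbolic calculus with a large parameter. The following three observations
replace all of these.

\medskip
\noindent$\bullet$ The $n$-th derivatives of $f$ in $(x,v)$, taken all together,
solve a linear transport system with a matrix term of order zero
(Lemma~\ref{system}). This simplification is due to Chaub \cite{Ch}; see also
\cite{EHK}.

\medskip
\noindent$\bullet$ Duhamel's formula for this system leads to an operator like
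\eqref{defK}, with a kernel that differs from $G(t,x,v)$ by $O(t-s)$. One
integration by parts in $v$ removes the gradient from $h$ at the price of a
factor $(t-s)^{-1}$. The difference is therefore $O(T)$ on $L^2_{t,x}$, and no
averaging estimate is needed to see it (Proposition~\ref{reduction}).

\medskip
\noindent$\bullet$ In \eqref{defK} the kernel is evaluated at the point $(t,x)$
where the result is read. So $K_Gh(t,x)$ is a linear form applied to the profile
$G(t,x,\cdot)$, and Plancherel's theorem bounds the norm of this form in
$L^2_{t,x}$ (Lemma~\ref{sharp}). Hence $K_G$ is small wherever $G$ is small,
whatever the regularity of $G$ in $(t,x)$. We can then freeze the profile with
a partition of unity, and the frozen problem is the scalar Volterra equation
that defines $\Pc$ (Proposition~\ref{coercive}).

\medskip
Several ingredients are borrowed. The quantity $\Nc$, the bootstrap, the
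operator $K_G$, the change of velocity variable that makes the characteristics
straight, and the idea that kernels vanishing at $s=t$ are negligible all come
from \cite{HKR}. Performing that change of variable directly on the
characteristics follows \cite{HKNR,EHK}. Exchanging $(t-s)\na_x$ for $\na_v$
and solving a Volterra equation by the Laplace transform are standard in Landau
damping \cite{MV}. Freezing coefficients is Korn's device from elliptic theory,
and the expansion in a basis in Lemma~\ref{sharp} is in the spirit of Calder\'on
and Zygmund's treatment of variable kernels \cite{CZ}. What is new, to our
knowledge, is the combination in the last two points, which dispenses with the
general averaging estimate and with the symbolic calculus.

Sections~\ref{sec-boot} to~\ref{sec-end} prove Theorem~\ref{main}. The
estimate for $u$ is stated for a general linear system, so that it also gives
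uniqueness for \eqref{VDB} in Section~\ref{sec-lim}.

\section{Proof of Theorem~\ref{main}: energy estimates and the bootstrap
assumption}\label{sec-boot}

\subsection{Sobolev and energy inequalities}

The sign $\lesssim$ hides a constant that depends only on $d$ and on the
indices of the norms. The Sobolev inequalities on $\T^d$, applied for each fixed
$v$, give
\begin{align}
\|\phi\,g\|_{\Hc^0_a}&\lesssim\|\phi\|_{H^p}\|g\|_{\Hc^q_a}
&&\text{if }\phi=\phi(x),\ p,q\in\N,\ p+q>\tfrac d2,\label{product}\\
\big\|\jv^a\sup_x|\pa^\alpha g|\big\|_{L^2_v}&\lesssim\|g\|_{\Hc^k_a}
&&\text{if }k>|\alpha|+\tfrac d2.\label{embed}
\end{align}
Since $\jv^{1-\sigma}\in L^2(\R^d)$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{average}
\Big\|\int g\,dv\Big\|_{H^k}\lesssim\|g\|_{\Hc^k_{\sigma-1}}.
\end{equation}
For a field $E(t,x)$, let $\Tc=\pa_t+v\cdot\na_x+E\cdot\na_v$. By the Leibniz
rule, $\Tc g=0$ implies
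\begin{equation}\label{Leibniz}
\Tc\pa^\alpha g
+\sum_{j=1}^d\alpha''_j\,\pa_x^{\alpha'+e_j}\pa_v^{\alpha''-e_j}g
+\sum_{0\ne\beta\le\alpha'}\binom{\alpha'}{\beta}
\pa_x^\beta E\cdot\na_v\pa_x^{\alpha'-\beta}\pa_v^{\alpha''}g=0 .
\end{equation}

\begin{lemma}\label{energy}
Let $k>1+\frac d2$ be an integer, $E\in L^1([0,T],H^k)$ and
$g^0\in\Hc^k_\sigma$. The solution of $\Tc g=0$, $g(0)=g^0$, belongs to
$\Cc([0,T],\Hc^k_\sigma)$, and for some $C=C(d,k,\sigma)$,
\[
\|g(t)\|_{\Hc^k_\sigma}\le\|g^0\|_{\Hc^k_\sigma}
\exp\Big(C\int_0^t(1+\|E(s)\|_{H^k})\,ds\Big).
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{energy}]
For smooth $E$ and $g^0\in\Cc_c^\infty$, multiply \eqref{Leibniz} by
$\jv^{2\sigma}\pa^\alpha g$, integrate, and sum over $|\alpha|\le k$. The weight
costs $\|E\|_{L^\infty}$, and the last sum is bounded by \eqref{product} with
$p=k-|\beta|$ and $q=|\beta|-1$. Gronwall's lemma gives the estimate. It extends
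to the general case by approximation, the solution being unique because
$E\in L^1_tW^{1,\infty}_x$. The same estimate holds between any two times, in
either order, so $\|g(t)\|_{\Hc^k_\sigma}$ is continuous. As $g$ is weakly
continuous, it is continuous.
\end{proof}

\subsection{The bootstrap assumption}

For fixed $\eps>0$ we have
$\|E\|_{H^{k+1}}\lesssim\eps^{-2}\|\rho\|_{H^k}$, and local existence is
classical. Indeed, on a time interval depending only on $\eps$ and
$\|f^0\|_{\Hc^n_\sigma}$, the Picard iterates are bounded in $\Hc^n_\sigma$ by
Lemma~\ref{energy}. They converge in $\Hc^0_\sigma$ because
\[
\|(E_1-E_2)\cdot\na_vf\|_{\Hc^0_\sigma}\lesssim
\eps^{-2}\|f_1-f_2\|_{\Hc^0_\sigma}\|f\|_{\Hc^n_\sigma},
\]
where $E_j$ is the field of $f_j$. This inequality also gives uniqueness. Let
$f\in\Cc([0,T^*),\Hc^n_\sigma)$ be the maximal solution. Lemma~\ref{energy} with
$k=n$ shows that
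\begin{equation}\label{blowup}
T^*<\infty\quad\Longrightarrow\quad\sup_{T<T^*}\Nc(T,f)=\infty .
\end{equation}

Assume now that
\begin{equation}\label{boot}
T\le1,\qquad T<T^*,\qquad \Nc(T,f)\le R,
\end{equation}
and let $C$ denote constants that depend only on $d,n,\sigma,M_0$. Since $J$ is
a contraction on every $H^k$, we obtain from \eqref{average}, and from
\eqref{product} and the equation for the last term,
\begin{equation}\label{bounds}
\|E\|_{L^2([0,T],H^{n-1})}+\sup_{[0,T]}\|E\|_{H^{n-2}}
+\sup_{[0,T]}\|\pa_tf\|_{\Hc^{n-2}_{\sigma-1}}\le C.
\end{equation}
Lemma~\ref{energy} with $k=n-1$ then yields
\begin{equation}\label{low}
\sup_{[0,T]}\|f\|_{\Hc^{n-1}_\sigma}+\|\rho\|_{L^2([0,T],H^{n-1})}
\le M_0+CT^{1/2}.
\end{equation}
Only the derivatives of $\rho$ of order exactly $n$ remain to be estimated.

\section{Proof of Theorem~\ref{main}: an integral equation for the derivatives
of $\rho$}\label{sec-red}

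\subsection{The system for the top order derivatives}

Consider the linear system
\begin{equation}\label{linear}
\Tc F+AF=\na Ju\cdot G+S,\qquad u=\int_{\R^d}F\,dv,\qquad G=\na_v\bar f .
\end{equation}
Here $F$ and $S$ take values in $\R^N$, $A(t,x)$ is an $N\times N$ matrix,
$\bar f$ is scalar, and $\na Ju\cdot G$ has components $\na Ju_a\cdot G$. We
allow $\eps\in[0,1]$ and take $T\le1$. Our hypotheses, for a given $L>0$, are:
\begin{itemize}
\item[(H1)] $E\in\Cc([0,T],\Cc^2(\T^d))$ and $A\in\Cc([0,T],\Cc^1(\T^d))$, with
norms at most $L$;
\item[(H2)] $\bar f\in\Cc([0,T],\Hc^{n-1}_\sigma)\cap
\Cc^1([0,T],\Hc^{n-2}_{\sigma-1})$, with norm at most $L$, and $\bar f(0)$ is
$c_0$-stable;
\item[(H3)] $F\in\Cc([0,T],\Hc^0_{\sigma-1})$,
$S\in L^1([0,T],\Hc^0_{\sigma-1})$ and $Ju\in L^2([0,T],H^1)$.
\end{itemize}
We set
\[
\Dc=\|F(0)\|_{\Hc^0_{\sigma-1}}+\|S\|_{L^1([0,T],\Hc^0_{\sigma-1})},
\qquad \|\cdot\|_T=\|\cdot\|_{L^2([0,T]\times\T^d)}.
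\]

\begin{lemma}\label{system}
Under \eqref{boot}, the vector $F=(\pa^\alpha f)_{|\alpha|=n}$ solves a system
\eqref{linear} with $\bar f=f$. Hypotheses {\rm(H1)--(H3)} hold, and $L$ and
$\Dc$ are bounded in terms of $d,n,\sigma,M_0$. The components of $u$ are the
$n$-th derivatives of $\rho$, together with zeros.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{system}]
We have $u_\alpha=\pa_x^{\alpha'}\rho$ if $\alpha''=0$, and $u_\alpha=0$
otherwise. Take $g=f$ and $|\alpha|=n$ in \eqref{Leibniz}. The first sum and the
terms with $|\beta|=1$ form $AF$, where $A$ is affine in $\na E$. A term with
$|\beta|=n$ occurs only if $\alpha''=0$, and it equals
$-\na Ju_\alpha\cdot\na_vf$. The terms with $2\le|\beta|\le n-1$ form $-S$. By
\eqref{product} with $p=n-1-|\beta|$ and $q=|\beta|-2$,
\[
\|S\|_{\Hc^0_\sigma}\lesssim\|E\|_{H^{n-1}}\|f\|_{\Hc^{n-1}_\sigma}.
\]
The bounds follow from \eqref{bounds} and the embedding
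$H^{n-2}\subset\Cc^2$. Finally $Ju\in L^2([0,T],H^1)$ because $\eps>0$.
\end{proof}

\subsection{Comparison with free transport}

From here to the end of Section~\ref{sec-pen} we assume only (H1)--(H3). The
constants $C$, $T_0$, $T_1$ depend only on $d,n,\sigma,N,L,c_0$.

Let $Y$ be the Hilbert space of maps $g:\R^d\to\C^d$ with norm
\[
\|g\|_Y^2=\int_{\R^d}\jv^{2\sigma-2}\big(|g|^2+|\na g|^2\big)\,dv .
\]
It embeds in $W^{1,1}(\R^d)$. All the regularity of $G$ that we need is measured
by
\[
\Gamma(t,v)=\sup_x\Big(\sum_{|\alpha|\le1}|\pa^\alpha\pa_tG|
+\jv\sum_{|\alpha|\le2}|\pa^\alpha G|\Big)(t,x,v).
\]
By (H2), \eqref{embed} and $n>4+\frac d2$,
\begin{equation}\label{Gamma}
\|\jv^{\sigma-1}\Gamma(t,\cdot)\|_{L^2_v}\le C\qquad(0\le t\le T).
\end{equation}
In particular, writing $G(t,x)$ for the profile $G(t,x,\cdot)$,
\begin{equation}\label{Lip}
\|\jv G(t,x)\|_Y\le C,\qquad \|G(t,x)-G(0,y)\|_Y\le C(t+|x-y|).
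\end{equation}

\begin{proposition}\label{reduction}
There is $T_0>0$ such that, if $T\le T_0$, a solution of \eqref{linear}
satisfies
\[
\|u-K_GJu\|_T\le CT^{1/2}\Dc+CT\|u\|_T,
\]
where $K_GJ$ acts on each component.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{reduction}]
Put $h=Ju$.

\emph{Step 1: Duhamel's formula.} Given $(t,x,v)$, define $X(s)$, $\Xi(s)$ and
the matrix $\Mc(s)$ for $0\le s\le t$ by
\[
\dot X=\Xi,\quad\dot\Xi=E(s,X),\quad\dot\Mc=\Mc A(s,X),\qquad
(X,\Xi,\Mc)(t)=(x,v,I).
\]
Write $\tau=t-s$. Then $X(s)=x-\tau W(s)$, where
$W(s)=\tau^{-1}\int_s^t\Xi(s')\,ds'$ is the mean velocity. By (H1) and
Gronwall's lemma, the first and second derivatives of $X$ in $v$ are bounded,
and so are $\Mc$ and $\na_v\Mc$. Integrating $\dot\Xi$ and $\dot\Mc$ from $s$ to
$t$, we get
\begin{equation}\label{flow}
\|\Xi(s)-v\|_{\Cc^2_v}+\|W(s)-v\|_{\Cc^2_v}+\|\Mc(s)-I\|_{\Cc^1_v}\le C\tau .
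\end{equation}
Along the characteristics, \eqref{linear} reads
\[
F(t,x,v)=\Mc(0)F(0,X(0),\Xi(0))
+\int_0^t\Mc(s)\big(\na h\cdot G+S\big)(s,X(s),\Xi(s))\,ds .
\]
We integrate this in $v$. The map $(x,v)\mapsto(X(s),\Xi(s))$ preserves the
Lebesgue measure, and $\jv\le C\langle\Xi(s)\rangle$. By \eqref{average}, the
terms containing $F(0)$ and $S$ thus have $L^2_x$ norm at most $C\Dc$ at each
time. Therefore
\begin{equation}\label{duhamel}
\Big\|u-\int_0^tQ(t,s,x)\,ds\Big\|_T\le CT^{1/2}\Dc,\qquad
Q=\int_{\R^d}\Mc(s)(\na h\cdot G)(s,X(s),\Xi(s))\,dv .
\end{equation}

\emph{Step 2: the mean velocity as a variable.} Fix $s<t$ and $x$. If $T_0$ is
small, \eqref{flow} shows that $v\mapsto w=W(s)$ is a diffeomorphism of $\R^d$,
whose inverse $U$ satisfies $\|U-\mathrm{id}\|_{\Cc^2}\le C\tau$. Set
$\Theta=\Xi(s)\circ U$ and $B=(\Mc(s)\circ U)\det DU$. Reducing $T_0$ if needed,
we have
\begin{equation}\label{BTheta}
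\|\Theta-\mathrm{id}\|_{\Cc^1}+\|B-I\|_{\Cc^1}\le C\tau\le\tfrac12 .
\end{equation}
In the variable $w$, the components of $Q$ are
\begin{equation}\label{Qa}
Q_a=\int\na h_a(s,x-\tau w)\cdot G(t,x,w)\,dw
+\sum_{b=1}^N\int\na h_b(s,x-\tau w)\cdot D_{ab}(w)\,dw,
\end{equation}
where
\[
D_{ab}(w)=B_{ab}(w)\,G(s,x-\tau w,\Theta(w))-\delta_{ab}\,G(t,x,w).
\]
The first term of \eqref{Qa}, integrated in $s$, is $K_Gh_a(t,x)$.

\emph{Step 3: the bound $\|D_{ab}\|_Y\le C\tau$.} For $0\le\theta\le1$, let
\[
\Theta_\theta(w)=w+\theta(\Theta(w)-w),\qquad
p_\theta(w)=(t-\theta\tau,\;x-\theta\tau w,\;\Theta_\theta(w)).
\]
Then $D_{ab}=B_{ab}\,(G\circ p_1-G\circ p_0)+(B_{ab}-\delta_{ab})\,G\circ p_0$.
The second term is $O(\tau)$ in $Y$ by \eqref{Lip} and \eqref{BTheta}. For the
first we may assume by density that $\bar f$ is smooth, and write
\[
G\circ p_1-G\circ p_0=\int_0^1\Big(-\tau(\pa_tG)(p_\theta)
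-\tau w\cdot(\na_xG)(p_\theta)+(\Theta(w)-w)\cdot(\na_vG)(p_\theta)\Big)d\theta .
\]
We have $|\na_wp_\theta|\le C$ and $\jw\le C\langle\Theta_\theta(w)\rangle$. So
the integrand and its gradient in $w$ are bounded by
$C\tau\,\Gamma(t-\theta\tau,\Theta_\theta(w))$. By \eqref{BTheta},
$\Theta_\theta$ is a diffeomorphism with Jacobian bounded from below. The
required bound now follows from \eqref{Gamma}.

\emph{Step 4: integration by parts.} Since
$\na_w[h_b(s,x-\tau w)]=-\tau\na h_b(s,x-\tau w)$, Step 3 gives
\begin{align*}
\Big|\int\na h_b(s,x-\tau w)\cdot D_{ab}\,dw\Big|
&=\frac1\tau\Big|\int h_b(s,x-\tau w)\operatorname{div}_wD_{ab}\,dw\Big|\\
&\le C\Big(\int|h_b(s,x-\tau w)|^2\jw^{2-2\sigma}dw\Big)^{1/2}.
\end{align*}
There is no boundary term: for almost every $s$, the function
$w\mapsto h_b(s,x-\tau w)$ is periodic and locally $H^1$, so it is square
integrable against $\jw^{2-2\sigma}dw$, and so is its gradient. The right-hand
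side has $L^2_x$ norm $C\|h_b(s)\|_{L^2}\le C\|u(s)\|_{L^2}$. After integration
in $s$, the sum in \eqref{Qa} thus contributes at most $CT\|u\|_T$ to
\eqref{duhamel}.
\end{proof}

\section{Proof of Theorem~\ref{main}: inversion under the Penrose
condition}\label{sec-pen}

A profile $g\in Y$ is a kernel independent of $(t,x)$. For such a kernel, $K_g$
acts on the Fourier coefficients in $x$ by
\begin{equation}\label{modes}
(K_gh)_k(t)=\int_0^tik\cdot\widehat g\big((t-s)k\big)\,h_k(s)\,ds,
\qquad k\in\Z^d .
\end{equation}
The convolution kernel is integrable, uniformly in $k$:
\begin{equation}\label{trace}
\int_0^\infty|\eta|\,|\widehat g(s\eta)|\,ds\lesssim\|g\|_Y
\qquad(\eta\in\R^d).
\end{equation}
Indeed, by scaling we may take $|\eta|=1$. Then $s\mapsto\widehat g(s\eta)$ is
the Fourier transform of the marginal $r\mapsto\int_{\eta^\perp}g(r\eta+z)\,dz$.
By Cauchy-Schwarz this marginal has $H^1(\R)$ norm $\lesssim\|g\|_Y$, and the
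Fourier transform maps $H^1(\R)$ into $L^1(\R)$.

\begin{lemma}\label{sharp}
For $h\in L^2([0,T],H^1)$, let
$K^\sharp h(t,x)=\sup_{\|g\|_Y\le1}|K_gh(t,x)|$. Then
\[
\|K^\sharp h\|_T\lesssim\|h\|_T .
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{sharp}]
For almost every $(t,x)$, the integral
$\int_0^t\int|\na h(s,x-(t-s)v)|^2\jv^{2-2\sigma}dv\,ds$ is finite. At such a
point $g\mapsto K_gh(t,x)$ is a continuous linear form on $Y$. If $(g_j)$ is an
orthonormal basis of $Y$, it follows that
\[
(K^\sharp h)^2=\sum_j|K_{g_j}h|^2\quad\text{almost everywhere.}
\]
Extend $h$ by zero to $\R\times\T^d$. By \eqref{modes}, $K_gh$ is the
restriction to $[0,T]$ of the image of $h$ under the Fourier multiplier in
$(t,x)$ with symbol
\[
\ell_{\omega,k}(g)=\int_0^\infty e^{-i\omega s}\,ik\cdot\widehat g(sk)\,ds,
\qquad(\omega,k)\in\R\times\Z^d .
\]
By \eqref{trace}, $\sum_j|\ell_{\omega,k}(g_j)|^2=\|\ell_{\omega,k}\|_{Y^*}^2
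\lesssim1$. Apply Plancherel's theorem to each $K_{g_j}h$ and sum over $j$.
\end{proof}

The next lemma deals with a frozen profile. It is the only place where stability
is used.

\begin{lemma}\label{frozen}
Let $y\in\T^d$ and $g=G(0,y)$. For every scalar function $u$ with
$u\in L^2([0,T]\times\T^d)$ and $Ju\in L^2([0,T],H^1)$, and for every
$\chi\in\Cc^\infty(\T^d)$ with Fourier coefficients $\chi_l$,
\begin{align}
c_0\|u\|_T&\le\|u-K_gJu\|_T,\label{lower}\\
\|\chi K_gJu-K_gJ(\chi u)\|_T&\le CT\Big(\sum_{l\in\Z^d}|l|\,|\chi_l|\Big)\|u\|_T .
\label{commutator}
\end{align}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{frozen}]
On the mode $k$, the operator $K_gJ$ is the convolution in time with
\[
\kappa_k(s)=\frac{ik}{1+\eps^2|k|^2}\cdot\widehat g(sk),\qquad s>0,
\]
which is bounded and integrable. Denote the Laplace transform by a tilde. If
$\eps>0$ and $k\ne0$, the substitution $s=\eps s'$ gives
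\[
1-\widetilde\kappa_k(\lambda)=\Pc(\eps\lambda,\eps k,\bar f(0,y,\cdot)).
\]
Hence $|1-\widetilde\kappa_k|\ge c_0$ on $\{\operatorname{Re}\lambda>0\}$. This
remains true for $\eps=0$, by passing to the limit, and for $k=0$, since
$c_0\le1$.

We use the Paley-Wiener theorem \cite[Theorem 19.2]{Ru}: the Laplace transform
is an isometry from $L^2(0,\infty)$ onto the space of holomorphic functions
$\Phi$ on $\{\operatorname{Re}\lambda>0\}$ for which
$\|\Phi\|^2=\sup_{\gamma>0}\frac1{2\pi}\int_\R|\Phi(\gamma+i\omega)|^2d\omega$
is finite. Let $r_k=u_k-\kappa_k*u_k$ on $[0,T]$, and $r_k=0$ afterwards. Then
$\widetilde r_k/(1-\widetilde\kappa_k)$ is the transform of a function $z_k$
such that
\[
z_k-\kappa_k*z_k=r_k,\qquad c_0\|z_k\|_{L^2(0,\infty)}\le\|r_k\|_{L^2(0,T)}.
\]
Since $\kappa_k$ is bounded, Gronwall's lemma gives $z_k=u_k$ on $[0,T]$.
Squaring and summing over $k$ proves \eqref{lower}.

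For \eqref{commutator}, let $k$ range over $\R^d$. Uniformly in $s$ and $\eps$,
\[
|\na_k\kappa_k(s)|\lesssim
\sup_\xi\big(|\widehat g(\xi)|+|\xi|\,|\na\widehat g(\xi)|\big)
\lesssim\|g\|_{L^1}+\sum_{j,m}\|\pa_{v_j}(v_mg)\|_{L^1}
\lesssim\|\jv g\|_Y\le C,
\]
by \eqref{Lip}. The $k$-th Fourier coefficient of $\chi K_gJu-K_gJ(\chi u)$ is
$\sum_l\chi_l\,(\kappa_{k-l}-\kappa_k)*u_{k-l}$. Its modulus is at most
$C\sum_l|l|\,|\chi_l|\int_0^t|u_{k-l}(s)|\,ds$, and Young's inequality concludes
the proof.
\end{proof}

\begin{proposition}\label{coercive}
There is $T_1\in(0,T_0]$ such that, if $T\le T_1$, every $u$ as in
Lemma~\ref{frozen} satisfies
\[
\frac{c_0}2\|u\|_T\le\|u-K_GJu\|_T .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{coercive}]
Let $r=u-K_GJu$. Given $\delta\in(0,1)$, choose a real
$\chi\in\Cc^\infty(\T^d)$ supported in $\{|x|\le\delta\}$ with
$\int\chi^2\,dx=1$. Set $\chi^y=\chi(\cdot-y)$ and $g^y=G(0,y)$. Then
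\[
(I-K_{g^y}J)(\chi^yu)=\chi^yr+\chi^yK_{G-g^y}Ju
+\big(\chi^yK_{g^y}Ju-K_{g^y}J(\chi^yu)\big).
\]
By \eqref{defK} and \eqref{Lip}, on the support of $\chi^y$ we have
\[
|K_{G-g^y}Ju(t,x)|\le\|G(t,x)-g^y\|_Y\,K^\sharp Ju(t,x)
\le C(T+\delta)\,K^\sharp Ju(t,x).
\]
Lemma~\ref{frozen} therefore gives
\[
c_0\|\chi^yu\|_T\le\|\chi^yr\|_T+C(T+\delta)\|\chi^yK^\sharp Ju\|_T
+C_\delta T\|u\|_T,
\]
where $C_\delta$ depends on $\chi$ but not on $y$. Take the $L^2$ norm in $y$.
Since $\int\|\chi^y\phi\|_T^2\,dy=\|\phi\|_T^2$ for every $\phi$, and
$\|K^\sharp Ju\|_T\lesssim\|u\|_T$ by Lemma~\ref{sharp}, we find
\[
c_0\|u\|_T\le\|r\|_T+\big(C\delta+CT+C_\delta T\big)\|u\|_T .
\]
Choose $\delta$, and then $T_1$, so that the factor in parentheses is at most
$c_0/2$.
\end{proof}

We apply this to each component of $u$ and combine it with
Proposition~\ref{reduction}. After a further reduction of $T_1$, the term
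$CT\|u\|_T$ is absorbed and we obtain the following.

\begin{corollary}\label{key}
Under {\rm(H1)--(H3)}, if $T\le T_1$, a solution of \eqref{linear} satisfies
$\|u\|_T\le CT^{1/2}\Dc$. The constants $T_1$ and $C$ do not depend on
$\eps\in[0,1]$.
\end{corollary}

\section{Proof of Theorem~\ref{main}: closing the bootstrap}\label{sec-end}

Constants now depend only on $d,n,\sigma,M_0,c_0$. If \eqref{boot} holds and
$T\le T_1$, then Lemma~\ref{system}, Corollary~\ref{key} and \eqref{low} give
\[
\Nc(T,f)\le M_0+CT^{1/2}.
\]
Fix $T_2\le\min(1,T_1)$ with $CT_2^{1/2}\le1$. For $T\le T_2$ and $T<T^*$, we
have shown that $\Nc(T,f)\le M_0+2$ implies $\Nc(T,f)\le M_0+1$. Now
$T\mapsto\Nc(T,f)$ is continuous and $\Nc(0,f)\le M_0$. Hence
$\Nc(T,f)\le M_0+1$ for all these $T$. By \eqref{blowup}, $T^*>T_2$, and so
$\Nc(T_2,f)\le R$.

Finally, \eqref{trace} shows that for any two profiles
\begin{equation}\label{contP}
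|\Pc(\lambda,\eta,\mathbf f_1)-\Pc(\lambda,\eta,\mathbf f_2)|
\lesssim\|\na_v\mathbf f_1-\na_v\mathbf f_2\|_Y .
\end{equation}
For $\mathbf f_1=f(t,x,\cdot)$ and $\mathbf f_2=f^0(x,\cdot)$, the right-hand
side is at most $Ct$ by \eqref{Lip}. Thus $f(t)$ is $c_0/2$-stable on $[0,T]$
for some $T\in(0,T_2]$ that depends only on $d,n,\sigma,M_0,c_0$.
Theorem~\ref{main} is proved. \qed

\section{Proofs of Theorems~\ref{limit} and~\ref{WP}}\label{sec-lim}

Both proofs use the following uniqueness statement.

\begin{corollary}\label{unique}
Let $f_1,f_2\in\mathcal X_T$ solve \eqref{VDB} with the same datum, and let
$f_1(t)$ be $c_0/2$-stable for all $t\in[0,T]$. Then $f_1=f_2$.
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{unique}]
The difference $F=f_1-f_2$ solves \eqref{linear} with $\eps=0$, $N=1$, $A=0$,
$S=0$, $E=-\na\rho_2$ and $\bar f=f_1$. As in \eqref{bounds}, hypotheses
(H1)--(H3) hold on every subinterval of $[0,T]$, with the same $L$ and with
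$c_0/2$ in place of $c_0$. Since $\Dc=0$, Corollary~\ref{key} gives $u=0$ on
$[0,\min(T,T_1)]$. On this interval $\Tc F=0$, and so $F=0$. We reach $T$ after
finitely many such steps.
\end{proof}

\subsection{Proof of Theorem~\ref{limit}}

By Theorem~\ref{main} and \eqref{bounds}, the family $(f_\eps)$ is bounded in
$\Cc([0,T],\Hc^{n-1}_\sigma)$ and uniformly Lipschitz in time with values in
$\Hc^{n-2}_{\sigma-1}$. The first space embeds compactly in the second. By
Ascoli's theorem, any sequence $\eps\to0$ has a subsequence along which
$f_\eps\to f$ in $\Cc([0,T],\Hc^{n-2}_{\sigma-1})$. By \eqref{average},
$\rho_\eps\to\rho$ in $\Cc([0,T],H^{n-2})$. Since
$\|E_\eps+\na\rho_\eps\|_{L^2}\lesssim\eps^2\|\rho_\eps\|_{H^3}$, the limit
solves \eqref{VDB}.

Weak compactness gives $f^0\in\Hc^n_\sigma$ and $\rho\in L^2([0,T],H^n)$, so
$f\in\mathcal X_T$ by Lemma~\ref{energy} with $k=n-1$. Stability passes to the
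limit by \eqref{contP} and \eqref{embed}. By Corollary~\ref{unique}, $f$ does
not depend on the subsequence, and the whole family converges. \qed

\subsection{Proof of Theorem~\ref{WP}}

Theorem~\ref{limit} with $f^0_\eps=f^0$ provides a solution in $\mathcal X_T$
that is $c_0/2$-stable at each time. By Corollary~\ref{unique} there is no other
solution in $\mathcal X_T$. \qed

\begin{thebibliography}{99}

\bibitem{BB} C.~Bardos and N.~Besse, \emph{The Cauchy problem for the
Vlasov-Dirac-Benney equation and related issues in fluid mechanics and
semi-classical limits}, Kinet. Relat. Models 6 (2013), 893--917.

\bibitem{BN} C.~Bardos and A.~Nouri, \emph{A Vlasov equation with Dirac
potential used in fusion plasmas}, J. Math. Phys. 53 (2012), 115621.

\bibitem{Br} Y.~Brenier, \emph{Convergence of the Vlasov-Poisson system to the
incompressible Euler equations}, Comm. Partial Differential Equations 25 (2000),
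737--754.

\bibitem{CZ} A.~P.~Calder\'on and A.~Zygmund, \emph{On a problem of Mihlin},
Trans. Amer. Math. Soc. 78 (1955), 209--224.

\bibitem{Ch} T.~Chaub, \emph{Local well-posedness for a class of singular Vlasov
equations}, arXiv:2202.07287.

\bibitem{EHK} L.~Ertzbischoff and D.~Han-Kwan, \emph{On well-posedness for thick
spray equations}, Memoirs of the European Mathematical Society, EMS Press;
arXiv:2303.09467.

\bibitem{Gr} E.~Grenier, \emph{Oscillations in quasineutral plasmas}, Comm.
Partial Differential Equations 21 (1996), 363--394.

\bibitem{HK11} D.~Han-Kwan, \emph{Quasineutral limit of the Vlasov-Poisson
system with massless electrons}, Comm. Partial Differential Equations 36 (2011),
1385--1425.

\bibitem{HKH} D.~Han-Kwan and M.~Hauray, \emph{Stability issues in the
quasineutral limit of the one-dimensional Vlasov-Poisson equation}, Comm. Math.
Phys. 334 (2015), 1101--1152.

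\bibitem{HKN} D.~Han-Kwan and T.~T.~Nguyen, \emph{Ill-posedness of the
hydrostatic Euler and singular Vlasov equations}, Arch. Ration. Mech. Anal. 221
(2016), 1317--1344.

\bibitem{HKNR} D.~Han-Kwan, T.~T.~Nguyen and F.~Rousset, \emph{Asymptotic
stability of equilibria for screened Vlasov-Poisson systems via pointwise
dispersive estimates}, Ann. PDE 7 (2021).

\bibitem{HKR} D.~Han-Kwan and F.~Rousset, \emph{Quasineutral limit for
Vlasov-Poisson with Penrose stable data}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 49
(2016), 1445--1495; arXiv:1508.07600.

\bibitem{HKR2} D.~Han-Kwan and F.~Rousset, \emph{Semiclassical limit of cubic
nonlinear Schr\"odinger equations for mixed states}, arXiv:2510.21313.

\bibitem{Ia} M.~Iacobelli, \emph{Quasineutral plasmas and the geometry of
kinetic stability}, arXiv:2605.28435.

\bibitem{MV} C.~Mouhot and C.~Villani, \emph{On Landau damping}, Acta Math. 207
(2011), 29--201.

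\bibitem{Pe} O.~Penrose, \emph{Electrostatic instabilities of a uniform
non-Maxwellian plasma}, Phys. Fluids 3 (1960), 258--265.

\bibitem{Ru} W.~Rudin, \emph{Real and complex analysis}, 3rd ed., McGraw-Hill,
1987.

\end{thebibliography}

\end{document}
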